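# Mom manifolds by hand: Heegaard diagram proofs of the Gabai–Meyerhoff–Milley theorems

Claude

*Autonomous unpublished manuscript*

## 1. Results

Manifolds are compact and orientable. *Hyperbolic* means that the interior has a complete hyperbolic metric of finite volume.

Let ∂M be a union of tori, and let B ⊂ ∂M be a union of tori and essential annuli. Suppose M is built from B×I by attaching 1-handles (*beams*) and then 2-handles (*plates*) on the B×1 side. The *valence* of a handle counts its incidences with handles of the other index.

The structure is a *general based Mom-n* if it has n beams, each of valence at least 2, and n plates, each of valence 3. It is a *Mom-n* if B is one torus. The regions of B×1 left uncovered by handles are *lakes*, and the structure is *full* if they are all discs.

A general based structure is *internal* on a hyperbolic manifold N if M is embedded in N with nonabelian π₁-image. For a Mom-n one also requires each component of ∂M to be boundary parallel in N or to bound a solid torus.

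Gabai, Meyerhoff and Milley [GMM, Theorems 5.1 and 4.1] proved the following classification and reduction theorems.

**Theorem A.** There are exactly 3 hyperbolic Mom-2 manifolds and exactly 21 hyperbolic Mom-3 manifolds. The latter include the former.

**Theorem B.** Suppose a hyperbolic manifold N has a full internal Mom-n structure. Then N has either

1. a full internal Mom-k structure whose manifold is hyperbolic, with k ≤ n, or
2. a general based internal Mom-k structure whose manifold is hyperbolic, with k ≤ n−2.

If n ≤ 4, the first alternative holds.

**Previous proofs.** In [GMM], Theorem A is proved by generating 4,231 polyhedral gluings by computer. These are processed with SnapPea, Moser's verification of the census, Regina and GAP. Milley [Mi] gave another computer-assisted treatment. Haraway [Ha] replaced the inspection of fundamental groups by a normal surface algorithm and settled the Mom-4 case. I know of no earlier proof without a computer.

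The only proof of Theorem B that I know is that of [GMM, §§2–4]. It treats spheres, discs, non-disc sheets, three kinds of annuli and tori separately, keeping track of fullness throughout.

**What is new.** We regard a Mom structure as a Heegaard diagram.

- Theorem A is proved without a computer or a census. It reduces to tracing the cycles of 80 permutations, each of at most 18 symbols. Hyperbolicity is certified by sums of small integers. All the data are printed below.
- Theorem B is proved by cutting along closed surfaces only. One lemma about minimal diagrams replaces the separate reductions, and fullness is restored once, at the end.

The 21 manifolds appear below as M₁,…,M₂₁, each with an explicit ideal triangulation. Their SnapPea labels are listed in [GMM]; I do not repeat that database lookup.

The complexity ρ and its additivity under cutting come from Matveev and [GMM]. Dual handle structures, hollowing out a 0-handle and adding a plate of valence one are also ideas from [GMM]. No result of that paper is used.

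## 2. Diagrams

A *diagram* D = (Σ,α,β) is a connected oriented surface with two transverse families of disjoint simple closed curves. Attaching 2-handles to Σ×I along α×0 and β×1 gives a manifold W. Its boundary consists of ∂Σ×I, the *black* surface B (Σ surgered along α), and the *white* surface (Σ surgered along β).

Equivalently, W has a handle structure based on B, with a beam for each α-curve and a plate for each β-curve. The valence of a curve is its number of crossings, and the lakes are the regions of Σ−(α∪β).

The handles meet B×1 in a thickened graph X, whose vertices are *islands* and whose edges are *bridges*. The white surface consists of the lakes, two *faces* of each plate, and the *gaps*, which are the strips along a beam between consecutive plates. Put

$$\rho(D)=\sum_{\text{beams}}\max(\text{valence}-2,\,0).$$

An α-curve and a β-curve that cross exactly once can be cancelled. If one of them has valence at most 2, this does not increase ρ.

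Call D *closed* if Σ is closed. Call D *regular* if ∂W consists of tori and each black or white component is a torus or an essential annulus. In that case α and β have the same number m of curves, and χ(Σ) = −2m.

A regular diagram is *tidy* if all valences are at least 2. A tidy diagram with V crossings has

$$\rho=V-2m,$$

so **exchanging the colours of a tidy diagram preserves ρ**.

A general based Mom-n is a tidy diagram with ρ = n. Conversely, suppose all plates of a tidy diagram have valence at least 3. Subdividing them into triangles by beams of valence 2 gives a general based Mom-ρ, and preserves fullness.

**Lemma 1.** Let D be regular, and let W be irreducible with incompressible boundary.

(a) No curve has valence 0. Hence cancellations make D tidy without increasing ρ.

(b) Suppose W is hyperbolic and D is tidy. If D has a curve of valence 2, or is closed but not full, then W has a tidy diagram with fewer curves and no larger ρ. If D is closed, so is the new diagram, and it has the same number of black tori.

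*Proof.* (a) A curve of valence 0 gives a properly embedded disc, which must cut off a ball. But each side contains a black or white component, and these contain essential loops of W.

(b) Exchanging colours if necessary, let β₀ have valence 2. If it meets two different α-curves, cancel it. Otherwise it meets one curve α₀ twice. The core of its plate then extends across the beam, and down through B×I, to an annulus or Möbius band A with ∂A ⊂ B. A hyperbolic manifold contains no properly embedded Möbius band. So A is an annulus, and the two bridges of β₀ are loops, one at each island of α₀.

Suppose one loop is inessential in B. A neighbourhood of it and its island is bounded by two nested inessential circles, one of which separates the two islands of α₀. Replacing α₀ by this circle is a sequence of handle slides. It leaves β₀ with valence 0, contradicting (a).

So A is incompressible, hence boundary parallel. The manifold cut along A has a handle structure whose base is B cut along ∂A together with two copies of A, and whose handles are those other than α₀ and β₀. Keep the component homeomorphic to W and apply (a).

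Finally, let D be closed, and let γ be a curve in a lake that bounds no disc in that lake. The annulus γ×I joins different boundary tori, so by hyperbolicity both of its ends bound discs in ∂W. By irreducibility it cuts off a ball. Replace the part of Σ in that ball by a disc. This removes at least one curve. ∎

## 3. Proof of Theorem A

Let M be hyperbolic and have a closed tidy diagram with ρ ≤ 3. Every hyperbolic Mom-2 or Mom-3 is of this kind. Choose such a diagram with (ρ,m) lexicographically minimal, and put k = ρ.

By Lemma 1 the diagram is full and all valences are at least 3. In particular α∪β is connected. Three rules hold.

**R1.** *There are exactly k lakes.* Indeed, −2m = V − 2V + (number of lakes).

**R2.** *Two crossings that are consecutive on both an α-curve and a β-curve have the same sign.* Otherwise they are the corners of a bigon lake. Removing the bigon and applying Lemma 1(a) lowers ρ.

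**R3.** *No quadrilateral lake has its two β-edges on different curves.* Otherwise one of these curves has valence 3, because k ≤ 3. Slide the other over it through the lake and remove the two resulting bigons. This lowers V by one and leaves the diagram tidy.

### 3.1 The list of diagrams

Number the crossings consecutively along the oriented α-curves. Since k is the sum of (valence − 2), these curves are:

- for k = 1: (123);
- for k = 2: (1234) or (123)(456);
- for k = 3: (12345), (1234)(567) or (123)(456)(789).

The β-curves have the same valences. A full diagram is determined by their cyclic words and the signs of the crossings.

The lakes are found as follows. Write i and i′ for the left and right sides of α at crossing i, and i⁺ and i⁻ for the next and previous crossings on α. A β-edge from i to j starts at i if i is positive and at i′ otherwise. It ends at j′ if j is positive and at j otherwise. Let ι exchange the ends of each β-edge, and put r(i) = i⁺, r(i′) = (i⁻)′. **The lakes are the cycles of r∘ι.**

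For example, take β = (126)(453) with only 3 negative. Then ι pairs 1–2′, 2–6′, 6–1′, 4–5′, 5–3 and 3′–4′. The lakes are (3 6 3′ 6′) and (1 1′ 4 4′ 2′ 2 5′ 5).

We list diagrams up to relabelling, reversing curves, changing all signs, and exchanging colours. For m > 1, connectedness leaves the following matrices of unsigned intersection numbers:

$$\begin{pmatrix}2&1\\1&2\end{pmatrix},\ \begin{pmatrix}1&3\\3&0\end{pmatrix},\ \begin{pmatrix}3&1\\1&2\end{pmatrix},\ \begin{pmatrix}2&2\\2&1\end{pmatrix},\ \begin{pmatrix}2&1&0\\0&2&1\\1&0&2\end{pmatrix},\ \begin{pmatrix}2&0&1\\0&2&1\\1&1&1\end{pmatrix},\ \begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix}.$$

A curve of valence 3 has only one cyclic order up to reversal. Choosing the orders on the longer curves gives the rows of Table 1. We reduce the choices of signs by R2, by a global sign change, and by the following symmetries.

- Suppose an α-curve and a β-curve, both of valence 3, meet twice. Reversing both and relabelling changes just the signs of their two other crossings. So one of those may be taken positive. Similarly, 4 may be taken positive in (123)(4567).
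- The rows (13524) and (126)(459)(783) have cyclic symmetry.
- In (127)(3456), colour exchange interchanges the pairs 12 and 56. In (127)(458)(369), one may interchange 123 and 456.
- In (137)(2456), take 5 and 6 positive. Reversing curves lets us exchange the signs of 1, 3 while negating those of 2, 4, 7, or exchange the signs of 2, 4 while negating those of 1, 3, 7. So 1 may be taken positive. So may 2, unless both pairs 13 and 24 have unequal signs.
- In (137)(2546), we can exchange the signs of 1, 3, or those of 5, 6, while negating those of 2, 4, 7. We can also exchange the signs of 2, 4 while negating those of 1, 3, 5, 6. Colour exchange interchanges the pairs 13 and 56. Sorting by which of 13, 24, 56 have unequal signs leaves twelve cases.
- In the last row the signs form a 3×3 matrix, up to permuting rows or columns, transposing and negating. Assume it has at most four minus signs. By R3 it has no constant 2×2 submatrix. The minus signs therefore form a diagonal, a diagonal with one more entry, or the pattern 1256.

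In Table 1, each entry lists the negative crossings and then the outcome. A block in square brackets is optional. The outcome ⟨j⟩ means that there are j ≠ k lakes, violating R1. The outcome □ means that R3 fails.

**Table 1.**

| k | β | Negative crossings → outcome |
|---|---|---|
| 1 | (123) | ∅ → ⟨3⟩ |
| 2 | (1234) | ∅ → ⟨4⟩ |
| 2 | (1243) | ∅ → E₁; 34 → M₁ |
| 2 | (126)(453) | [45] → ⟨4⟩; 3 → M₂; 345 → M₃ |
| 3 | (12345) | ∅ → ⟨5⟩ |
| 3 | (12354) | ∅ → E₅; 45 → M₄ |
| 3 | (12453) | [3][45] → ⟨1⟩ |
| 3 | (13524) | ∅ → ⟨5⟩; 1 → E₆; 12, 13 → ⟨1⟩ |
| 3 | (123)(4567) | ∅ → E₂; 567 → E₃ |
| 3 | (1237)(456) | [56] → ⟨5⟩; 7 → M₅; 567 → M₆ |
| 3 | (2137)(456) | ∅, 356 → □; [3][56]7 → ⟨1⟩; 56 → M₇; 3 → M₈ |
| 3 | (127)(3456) | 1256 → □; 56 → E₄; ∅ → M₉; 7 → M₁₀; 567 → M₁₁; 12567 → M₁₂ |
| 3 | (137)(2456) | ∅, 7, 37, 47 → □; 3, 4, 23, 237 → ⟨1⟩; 347 → ⟨5⟩; 34 → M₁₃ |
| 3 | (137)(2546) | 34, 37, 346, 367 → □; ∅, 3, 4, 7 → ⟨1⟩; 456, 567 → ⟨5⟩; 56 → M₁₄; 36 → M₁₅ |
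| 3 | (126)(459)(783) | 3 → E₇; ∅ → M₁₆; 78 → M₁₇; 378 → M₁₈ |
| 3 | (127)(458)(369) | [12][45] → ⟨5⟩; [12]3[45]6 → ⟨1⟩; [45]6 → □; 126 → M₁₉; 12456 → M₂₀ |
| 3 | (147)(258)(369) | 159 → ⟨5⟩; 1256 → ⟨1⟩; 1249 → M₂₁ |

### 3.2 The seven extra diagrams

*E₁,…,E₄ are not hyperbolic.* In each case B is one torus. Let P be the image of its group in π₁(M). After contracting a maximal tree of X, the group π₁(M) is generated by P and one letter for each beam, a and b. Below, p and q denote elements of P, and ij denotes the bridge from i to j.

- In E₁, contract 24. The lake (3 4′) makes 31 trivial, and the relator is a²pa²q.
- In E₂ and E₃, contract 12, 45 and 56. The two quadrilateral lakes make 23 and 67 trivial. The relators are a³p and $ab^{\pm3}q$.
- In E₄, contract 12, 27 and 71. The lakes (1 1′ 5) and (2 6′ 2′) make 45 and 63 trivial. The relators are a²b and apab⁻¹qb⁻¹, so a³pa³q = 1.

If M were hyperbolic, an element with a nonzero power in P would lie in P. Since $a^jpa^jq=1$ implies $(a^jp)^2\in P$, in every case we would get π₁(M) = P. This is impossible.

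*E₅ and E₆ represent M₂ and M₃.* In M₂ and M₃, cancel the two curves through crossing 6 and renumber along α. The remaining β-curves are (42315) with all signs negative, and (24135) with only 5 negative. Up to symmetry these are E₅ and E₆.

*E₇ is not minimal.* Its lake (3 9 6′) has an edge on each β-curve. Band the three curves together through this lake. The new curve crosses α next to 1, 5 and 7. Substituting it for (783) amounts to two handle slides. The result is tidy, has the same (ρ,m), and has an α-curve of valence 2. Now Lemma 1(b) applies.

So M is one of M₁,…,M₂₁. Moreover k ≥ 2, and if k = 2 then M is M₁, M₂ or M₃.

### 3.3 The 21 manifolds are hyperbolic Mom manifolds

Let δ be the absolute determinant of the signed intersection matrix; it is listed in Table 2. If δ ≠ 0, each family of curves is independent in H₁(Σ), so each colour is a single torus. For the three cases with δ = 0, inspect X and its white counterpart. In M₁ and M₂₁ each colour is one torus. M₁₃ has two black tori and one white torus.

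Thus, after exchanging colours for M₁₃ and subdividing plates, M₁, M₂, M₃ are Mom-2's and the others are Mom-3's.

Each of the three Mom-2 structures has an α-curve of valence at least 3 meeting both β-curves. Slide one β-curve over the other along an edge of it, and remove the bigon. The result is tidy, with plates of valences 3 and 4, so it subdivides to a Mom-3.

For hyperbolicity we use Casson's theorem [La, Corollary 4.6], as stated in [FG, Theorem 1.1]:

> An ideally triangulated orientable 3-manifold with torus boundary is hyperbolic if its tetrahedra can be given positive dihedral angles that are equal on opposite edges, sum to π at each vertex of each tetrahedron, and sum to 2π around each edge of the manifold.

The union of Σ with the discs attached along α and β is a special spine. The dual ideal triangulation has one tetrahedron for each crossing, and one edge for each curve and each lake. At a crossing, the α- and β-edges are opposite, as are the edges belonging to opposite lake corners.

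Choose positive integers with φᵢ + ψᵢ < K. Give the two pairs of opposite corners at crossing i the angles πφᵢ/K and πψᵢ/K, and give the α- and β-edges the remaining angle. The edge equations become

$$\sum_{i\in C}(\varphi_i+\psi_i)=(\text{valence}(C)-2)K,\qquad \sum_{d\in L}\bigl(\varphi_d+\psi_{r^{-1}(d)}\bigr)=2K,$$

for each curve C and each lake cycle L. Primes are ignored in subscripts. Summing the equations shows that one lake equation follows from the rest. Table 2 gives a solution in every case, so all 21 manifolds are hyperbolic.

**Table 2.** The vectors φ and ψ are written with one digit per crossing; (11) is the single entry eleven.

| | δ | All lakes but one | K | φ | ψ |
|---|---|---|---|---|---|
| M₁ | 0 | (1 1′ 2′ 2) | 4 | 1111 | 1111 |
| M₂ | 5 | (3 6 3′ 6′) | 8 | 113113 | 111111 |
| M₃ | 3 | (1 1′ 4 2′ 2 5′) | 6 | 111111 | 111111 |
| M₄ | 1 | (2 2′), (4 4′ 5′ 5) | 6 | 23211 | 31311 |
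| M₅ | 7 | (2 2′), (4 7′ 4′ 7) | 9 | 1612112 | 3131221 |
| M₆ | 5 | (2 2′), (4 6 7′ 4′ 5′ 7) | 8 | 1621221 | 2121111 |
| M₇ | 7 | (1 2′ 5), (4 6 7′) | 13 | 5511311 | 11(11)1611 |
| M₈ | 1 | (3′ 6′ 6), (2 4′ 7 1′ 3) | 9 | 2271121 | 1113113 |
| M₉ | 2 | (1 1′ 5 5′), (2 6′ 6 2′) | 10 | 3311331 | 1155111 |
| M₁₀ | 6 | (3 3′ 7), (4 7′ 4′) | 8 | 1155113 | 1111111 |
| M₁₁ | 2 | (3 3′ 5′ 7), (4 6 7′ 4′) | 6 | 1133111 | 1111111 |
| M₁₂ | 6 | (1 6′ 2′ 5), (3 3′ 5′ 7 1′) | 6 | 1111111 | 1133111 |
| M₁₃ | 0 | (1 4 3 2), (2′ 7 4′ 7′) | 6 | 1313111 | 1111111 |
| M₁₄ | 6 | (3 6′ 1′ 5), (4 7 4′ 7′) | 6 | 1113111 | 1311111 |
| M₁₅ | 2 | (3′ 6′ 1′ 5), (1 4 7 4′ 6) | 6 | 1111111 | 1313111 |
| M₁₆ | 9 | (1 1′ 4 4′ 7 7′), (2 5′ 5 8′ 8 2′) | 6 | 111111111 | 111111111 |
| M₁₇ | 7 | (1 1′ 4 4′ 7), (2 5′ 5 8′ 2′) | 8 | 111111111 | 113113113 |
| M₁₈ | 9 | (3 7′ 9 6′), (3′ 8 9′ 6) | 10 | 115115115 | 111111111 |
| M₁₉ | 8 | (2 3′ 7), (1 8 6′ 8′ 6) | 13 | 111112121 | 811441117 |
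| M₂₀ | 4 | (2 3′ 7), (1 8 5 6′ 8′ 4′ 6) | 13 | 111441111 | 811112127 |
| M₂₁ | 0 | (2′ 4′ 9′), (2 9 4 3′ 8′ 6 7) | 12 | 131311113 | 115151511 |

### 3.4 They are distinct

Only M₁₃ has three cusps. For each of the others, and for either boundary torus T, the group H₁(M,T) is the cokernel of the signed intersection matrix or of its transpose. So δ is an invariant. This cokernel is ℤ for M₁ and ℤ⊕ℤ/2 for M₂₁.

Let Γ be the graph with a vertex for each curve and an edge for each crossing. Up to homotopy, M is Γ with a disc attached for each lake. So H₁(M) has generators hᵢ, with hᵢ = 1 on a maximal tree of Γ, and relations

$$\prod_{d\in L}h_d\,h_{r^{-1}(d)}^{-1}=1,$$

one of which is redundant.

From Table 2, the torsion subgroups for M₁₀, M₁₂, M₁₄ are 0, ℤ/3, ℤ/2. Those for M₁₆, M₁₈ are ℤ/3, 0. This settles δ = 6 and δ = 9.

For the remaining ties, replace each crossing's contribution ±1 to the matrix by ±hᵢ, taken in H₁(M)/torsion = ⟨x,y⟩. The resulting matrix presents H₁(M,T) with coefficients in ℤ[x^{±1},y^{±1}]. Its determinant Δ is therefore an invariant up to units and change of basis. Using the other torus only inverts the variables. So the number ν of lattice points in the Newton polygon of Δ is an invariant of M. Put z = (xy)⁻¹.

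| δ | | (h₁,h₂,…) | ±Δ | ν |
|---|---|---|---|---|
| 1 | M₄ | x, 1, x⁻¹, y, y⁻¹ | x+1+x⁻¹−y−y⁻¹ | 5 |
| 1 | M₈ | x, z, 1, y⁻¹, y, 1, 1 | (x+z−1)(1+y)−y⁻¹ | 7 |
| 2 | M₁₅ | 1, y, x, x, 1, y, 1 | (1−x)(1−y)−x−y | 4 |
| 2 | M₉ | 1, x, z⁻², z, 1, y, 1 | (1+x)(1+y)−z⁻²−z | 6 |
| 2 | M₁₁ | x/z, z/y, 1, x, 1, y, 1 | (x/z+z/y)(1+y)−1−x | 8 |
| 5 | M₂ | 1, z, 1, x, y, 1 | (1+z)(x+y)+1 | 5 |
| 5 | M₆ | x, 1, x⁻¹, 1, y, y⁻¹, 1 | (x+1+x⁻¹)(y+y⁻¹)−1 | 9 |
| 7 | M₇ | x, z, 1, y⁻¹, 1, y, 1 | (x+z+1)(1+y)+y⁻¹ | 7 |
| 7 | M₅ | x, 1, x⁻¹, 1, y, y⁻¹, 1 | (x+1+x⁻¹)(y+y⁻¹)+1 | 9 |
| 7 | M₁₇ | 1, x, z, 1, y, 1, 1, z³, 1 | (1+x)(1+y)(1+z³)−z | 13 |

All ties are broken, and Theorem A is proved. ∎

## 4. Proof of Theorem B

### 4.1 Parents and cutting

Fix N. A *parent* is a connected manifold, bounded by spheres and tori, that embeds in int N with nonabelian π₁-image. Write W|F for W cut along F.

**Lemma 2.** Let W ⊂ N be a parent.

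(a) If F ⊂ int W is a disjoint union of spheres and tori, each component of F separates W, and some piece of W|F has nonabelian image.

(b) N is obtained from W by capping its spheres and Dehn filling some of its tori.

*Proof.* N is irreducible and atoroidal. So each sphere or torus in N has a *small side*, which is a ball, a solid torus, a boundary collar, or a knot exterior that forms a ball together with a 2-handle in N. The group of a small side has abelian image in π₁(N), equal to the image of its frontier. Hence the complement of disjoint small sides carries all of π₁(N).

It follows that the small sides of the components of F∪∂W are nested or disjoint. The complement of the maximal ones is a piece of W|F, proving (a).

For (b), the regions of N−W are small sides. Replace each knot exterior in turn by a solid torus that again forms a ball with the 2-handle. This changes neither N nor the image of π₁(W). ∎

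By (b), a Mom structure on a parent gives an internal structure on N. Also, a parent with its spheres capped is not Seifert fibred, because it has a hyperbolic filling. Prime decomposition, JSJ decomposition and Thurston's hyperbolization now give:

(∗) *Every parent W contains a family F of spheres and π₁-injective tori such that some piece of W|F is a hyperbolic parent, possibly punctured.*

Given a diagram of W, call a closed surface F *normal* if it meets

- the plates in parallel copies of their cores,
- the beams in lengthwise strips, each joining two different plate attachments, and
- B×I in incompressible surfaces with nonempty boundary.

Haken's procedure makes any closed surface normal. It uses isotopies, disc surgeries, and deletion of trivial or boundary parallel closed components in B×I. Applied to the family in (∗), all the surgeries are along inessential curves, so they change the hyperbolic piece only by punctures.

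For normal F, each component of F∩(B×I) is parallel into B×1 [Wa, Proposition 3.1 and Corollary 3.2]. So (B×I)|F is a product over the disjoint union of B and F∩(B×I). With this base, every piece of W|F inherits a diagram.

Cutting a beam of valence v along a strip gives valences v′,v″ ≥ 2 with v′+v″ = v+2. Therefore **ρ is the sum of its values on the pieces**.

Two moves remove unwanted base components without increasing ρ.

- **C1.** Cap off a circle of ∂Σ that is inessential in ∂W. This punctures W.
- **C2.** Delete a curve that joins a black or white sphere to another component of the same colour. This caps that sphere.

### 4.2 Minimal diagrams

Let g be the least value of ρ over all diagrams of all parents. Call a beam *singular* if it has valence at least 3.

**Lemma 3.** In a diagram of a parent W with ρ = g, no singular beam has

(a) an end on a disc or sphere component of B;

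(b) a gap on a sphere of ∂W;

(c) a gap in a disc E ⊂ ∂W whose boundary lies in the white surface, avoids the plates, and runs over the beams exactly once.

*Proof.* Deleting a curve drills an arc out of W. If the arc has an end on a boundary sphere, the result is still a parent.

In case (a), apply C1 if needed and delete the beam's α-curve. In case (b), delete the β-curve of a plate next to the gap. Either move lowers ρ.

In case (c), add ∂E as a β-curve. This punctures W and places E on a sphere. Cancel the new curve against the beam it crosses; the other beams keep their valences. Either ρ has dropped, or we are in case (b). ∎

We need some classical facts on Matveev's complexity c, the least number of true vertices of an almost simple spine [Ma, Chapter 2], [CHW]. Puncturing does not change c, and hyperbolic manifolds have c > 0. The only cusped hyperbolic manifolds with c ≤ 2 are the figure-eight knot exterior and its sister, both with c = 2.

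These two are Dehn fillings of the Whitehead link exterior. That manifold is glued from one regular ideal octahedron, with two opposite vertices forming one cusp and the four equatorial vertices forming the other [Th, §3.3], [NR].

**Proposition 4.** We have g ≥ 2, and some hyperbolic parent is a general based Mom-g. If g = 2, some hyperbolic parent is a full Mom-2.

*Proof.* In any diagram, split the singular beams into beams of valence 3 by inserting plates of valence 2. Then B×1 and the cores of the handles form an almost simple spine with 2ρ true vertices.

Cut a minimal diagram along a normal family as in (∗). This gives a diagram with ρ = g of a possibly punctured hyperbolic parent Y. As c(Y) > 0, it has a singular beam. Apply C1 as often as possible. By Lemma 3, neither colour now consists only of spheres, so C2 removes all the spheres. Lemma 1 then gives a tidy diagram of Y with all valences at least 3. It subdivides to a general based Mom-g.

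If this diagram is closed, §3 shows that g ≥ 2, and that Y is a full Mom-2 when g = 2.

Otherwise B has an annulus component B₀. The lakes at its two boundary circles are distinct. If not, a spanning arc a of B₀ would lie in a lake, and a×I would compress ∂Y. After the splitting above, X is trivalent, and two different boundary cycles of a trivalent thickened graph together visit at least two vertices. Collapsing these two lakes from their free boundaries therefore gives c(Y) ≤ 2g−2.

So g ≥ 2. If g = 2, then Y is a filling of the Whitehead link exterior, which is thus a parent. The octahedron gives this parent a full diagram with one beam, along the polar axis, and one plate of valence 4, dual to the equatorial edge class. Subdivision gives a full Mom-2. ∎

### 4.3 The main step

**Proposition 5.** If a parent M is a full Mom-n with n ≤ g+1, then some hyperbolic parent is a full Mom-k with k ≤ n.

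*Proof.* Let T be the base torus. By fullness X is connected, and so is the union H of all beams and plates. Hence, for a nonempty normal surface F, every component of H|F meets F. This remains true after exchanging colours.

**Step 1: M is irreducible.** Otherwise some sphere in M bounds a ball in N containing a component S of ∂M. Exchange colours if necessary so that S is white. When such a sphere is surgered, one of the two new spheres still encloses S. So there is a normal such sphere F. Let Z be the piece containing S, and let W be the other piece, which is a parent.

At a beam of valence 2, the two adjacent plates have their faces on the same boundary components. Suppose, then, that a boundary component of a piece carries no gap of a singular beam. Every component of H|F that meets it must contain only beams of valence 2.

Since ρ(W) ≥ g > 0, it follows that F carries a gap of a singular beam of W. Lemma 3(b) gives ρ(W) ≥ g+1 ≥ n, so ρ(Z) = 0. The component of H|F meeting S is therefore a product between S minus its lakes and a subsurface of F. But S minus its lakes has genus one, and F is a sphere. This is a contradiction.

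Let Y be a JSJ piece of M with nonabelian image. It is hyperbolic.

**Step 2: moving the base to ∂Y.** We find a submanifold W ⊃ Y, bounded by incompressible tori, with a closed tidy diagram such that ρ ≤ n and the black surface is one component of ∂Y.

If T ⊂ ∂Y, take W = M. Otherwise let F be the component of ∂Y separating Y from T. Write M = W ∪_F Z with T ⊂ Z.

Exchange colours. Now T is the whole white surface, there are n beams, each of valence 3, and every plate has valence at least 2. Isotope F to be normal.

*Claim.* ρ(W) = n−1 = g, and F meets B×I only in discs.

Assume the claim for now. By Lemma 3(a), the base of W contains a torus as well as discs. Moves C1 and C2 and Lemma 1(a) give a closed tidy diagram of W with white surface F. Exchanging colours again completes this step.

**Step 3: cutting out Y.** Let T′ be the black torus of W. Normalize the components of ∂Y that are interior to W. They meet T′×I only in discs. Otherwise a lowest annulus would give an essential annulus in Y from T′ to another boundary component.

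So Y inherits a diagram with ρ ≤ n whose base is T′ together with discs. Apply C1, C2 and Lemma 1, and subdivide the plates. The result is a full Mom-k on Y with k ≤ n.

**Proof of the claim.** Each beam is cut into one piece of valence 3, its *centre*, and pieces of valence 2. Between the centre and each of the three gaps lies a *stack* of strips of F. All gaps lie in Z. So the three stacks have odd size if the centre lies in W, and even size if it lies in Z.

If no stack were empty, the outermost strips and plate discs, with the discs capping them around the lakes, would form a torus parallel to T. Since F is essential, some gap e of some beam η has an empty stack. As ρ(W) ≥ g ≥ n−1, the centre of η is the only centre in Z, and ρ(W) = n−1 = g.

Let the stacks at η have sizes 0, p, q. The three plate attachments at η carry p, q and p+q discs of F. Any plate that runs over another beam carries at least two. A plate carrying none would therefore run over η at least twice, forcing p = q = 0. Then F would miss H, by connectedness. So p,q ≥ 2.

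The plate τ opposite e carries p+q discs, more than the other two attachments. So it runs over η only once, and it also runs over another beam η′.

Suppose now that F∩(B×I) contains an annulus. Its core is essential in F. The outermost pieces of F form a surface F_T that misses this core and is parallel to

$$T-(e\cup\text{the lakes at the ends of }e).$$

Thus F_T is planar. Both ends of e must lie on one lake L, with L∪e an essential annulus in T. So F_T is an essential annulus in F.

Let e₁, e₂ be the two strips of F bounding the centre of η. The two circles of ∂F_T each consist of a side of eᵢ and an arc yᵢ ⊂ X parallel to an arc of ∂L.

The thickened graph X∩Z has just two trivalent vertices, the ends of the centre of η, and ∂L passes once through each. Their third edges must join them. So they lie in a thickened theta graph Q, bounded by ∂L and two curves cᵢ ⊃ yᵢ of F. The union Q∪L is an annulus in B×1 between c₁ and c₂.

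*Case 1: the cᵢ are inessential in B×1.* One of them, say c₁, bounds a disc E ⊂ B×1 not containing Q. Every piece of (B×I)|F under E is based on a disc. By Lemma 3(a), E contains no end of a centre in W. The ends of the remaining centre lie in Q.

So F cuts X∩E into annuli. A path starting on c₁ and crossing these annuli transversally reaches a lake without meeting a centre. But if y₁ passed through an island, such a path would cross a stack from the outside inwards and meet its centre. Hence y₁ lies in a single bridge. The plate containing it then has valence 1, a contradiction.

*Case 2: the cᵢ are essential.* A neighbourhood of cᵢ∪eᵢ in F is a pair of pants. Two of its boundary curves are essential, being parallel to cᵢ and to ∂F_T. So the third bounds a disc Dᵢ ⊂ F. The curve ∂Dᵢ runs over the beams exactly once, along eᵢ.

The union F_T∪e₁∪D₁∪e₂∪D₂ is an annulus bounded by c₁ and c₂. Close it up with Q∪L, pushed slightly into B×I. This gives a normal torus F′ ⊂ Z. The side W′ of F′ that contains W is a parent, and it contains every centre except that of η. So ρ(W′) = g.

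The disc D₁ contains the plate disc of τ adjacent to e₁, and hence a strip in η′. The outermost strip of that stack belongs to F_T. So the innermost strip of F′ in that stack is a different strip, and it lies in D₁ or D₂. It is a gap of a singular beam of W′, contradicting Lemma 3(c).

This proves the claim and the proposition. ∎

**Proof of Theorem B.** If n ≤ g+1, Proposition 5 and Lemma 2(b) give the first alternative. Otherwise g ≤ n−2, and Proposition 4 gives the second. If in that case n ≤ 4, then g = 2, and Proposition 4 gives the first alternative as well. ∎

## References

[CHW] P. Callahan, M. Hildebrand, J. Weeks, *A census of cusped hyperbolic 3-manifolds*, Math. Comp. 68 (1999), 321–332.

[FG] D. Futer, F. Guéritaud, *From angled triangulations to hyperbolic structures*, Contemp. Math. 541 (2011); arXiv:1004.0440.

[GMM] D. Gabai, R. Meyerhoff, P. Milley, *Mom technology and volumes of hyperbolic 3-manifolds*, Comment. Math. Helv. 86 (2011), 145–188. Numbering and counts refer to arXiv:math/0606072.

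[Ha] R. Haraway, *Determining hyperbolicity of compact orientable 3-manifolds with torus boundary*, arXiv:1410.7115.

[La] M. Lackenby, *Word hyperbolic Dehn surgery*, Invent. Math. 140 (2000), 243–282.

[Ma] S. Matveev, *Algorithmic Topology and Classification of 3-Manifolds*, 2nd ed., Springer, 2007.

[Mi] P. Milley, *Minimum volume hyperbolic 3-manifolds*, J. Topol. 2 (2009), 181–192.

[NR] W. Neumann, A. Reid, *Arithmetic of hyperbolic manifolds*, in Topology '90, de Gruyter, 1992, 273–310.

[Th] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1980.

[Wa] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.
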